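\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\Hm}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Harmonic maps with constant trace\\ and four point singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a harmonic map from the three-dimensional ball into the two-sphere which has constant trace and is smooth up to the boundary except at four points, where it has conical singularities of degree $\pm1$. Fewer than four conical singularities are impossible, and every larger even number occurs. The singular set can also be a prescribed symmetric Cantor set.
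\end{abstract}

\section{Preliminaries}

Let $B$ be the open unit ball of $\R^3$. We write $X=(x,y,z)$ for points and $E(u,U)=\int_U|\nabla u|^2$ for the Dirichlet energy. A map $u\in H^1(B;\Sp)$ is called weakly harmonic if it solves
\begin{equation}\label{eq:hm}
-\Delta u=|\nabla u|^2u
\end{equation}
in the sense of distributions. Constant trace will always mean $u-e_3\in H^1_0(B;\R^3)$, and such maps are extended by $e_3$ to $\R^3$.

A smooth harmonic map with constant trace is constant \cite{KW,CZ}. In his paper on everywhere discontinuous harmonic maps, Rivi\`ere \cite[p.~198]{R95} asked whether singular ones exist. Ziener \cite{Z} has recently shown that they do. He minimizes the energy among maps with four prescribed topological charges and a half-turn symmetry, and proves that the weak limit of a minimizing sequence is harmonic and nonconstant. About the singular set of the limit, his argument shows only that it is nonempty, and he asks whether the four charges survive \cite[Remark~4.2]{Z}.

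The obstacle was identified by Brezis, Coron and Lieb \cite{BCL}. Energy can concentrate on a segment at the price $8\pi$ per unit length, and in the limit this displaces or erases charges. The relaxed energy of \cite{BBC,GMS} records the effect but does not exclude it. So the classical form of Rivi\`ere's question has remained open:
\begin{center}
\emph{Can a harmonic map with constant trace have a finite, nonempty singular set?\\ If so, how many singular points are needed?}
\end{center}

Let us recall what is known for nonconstant data. In the axially symmetric class, Zhang \cite{Zh} found smooth nonminimizing solutions, and singularities were prescribed on the axis by Poon \cite{P}, by Hardt, Lin and Poon \cite{HLP} and by Rivi\`ere \cite{R91}. Martinazzi \cite{M} showed that, for higher equivariance classes, concentration on the axis can really occur for minimizers of the relaxed energy. Tao, Zhou and Zou \cite{TZZ} have obtained a smooth harmonic extension of every smooth datum of degree zero. For a constant datum, none of these constructions gives a nonconstant map.

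We call an isolated singular point $a\in B$ \emph{conical} if $|\nabla u(X)|\le C/|X-a|$ near $a$. All singularities of energy minimizers are of this kind. The degree of $a$ is the degree of $u$ on small spheres around $a$. Our main result answers both questions in this class.

\begin{theorem}\label{thm:main}
Let $N\ge1$. There is a weakly harmonic map $u\in H^1(B;\Sp)$ with constant trace which is smooth on $\overline B$ except for exactly $N$ conical singularities of degree $\pm1$ if and only if $N$ is even and $N\ge4$. If conical singularities of arbitrary degrees are allowed, the least possible $N$ is still four.
\end{theorem}

The existence part is a case of a theorem on prescribed singular sets. Fix an integer $k\ge2$. Let $\Sigma$ be the union of $k$ lines through the origin in the plane $\{y=0\}$, one of them the $z$-axis, with angles $\pi/k$ between neighbours. Let $I$ be a relatively open subset of $[0,\infty)$ which contains $0$, equals the relative interior of its closure, and satisfies $\sup I<1$. We put
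\[
S=\{X\in\Sigma:|X|\in I\},\qquad K=\overline S\setminus S .
\]

\begin{theorem}\label{thm:exist}
There is a weakly harmonic map $u\in H^1(B;\Sp)$ with constant trace such that:
\begin{enumerate}
\item $u$ is smooth on $\overline B\setminus K$, with $u=-e_3$ on $S$ and $u=e_3$ on $\Sigma\setminus\overline S$. In particular, $u$ is discontinuous exactly at the points of $K$.
\item Every isolated point $a$ of $K$ is a conical singularity of degree $\pm1$. As $r\downarrow0$, the maps $u(a+r\,\cdot)$ converge in $C^\infty(\Sp)$ to a conformal or anticonformal diffeomorphism.
\item $E(u,B)<8\pi\Hm(S)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $I=[0,\ell)$ the set $K$ consists of the vertices of a regular $2k$-gon, and the construction gives alternating degrees. Take $k=2$ and $\ell=1/2$, dilate by $2$, and change the sign of $u_2$. The result is a harmonic map which itself belongs to the admissible class of \cite{Z} and has energy below $32\pi$.

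One may also take for $\p I$ any Cantor set in $(0,1)$, even one of positive measure. It suffices to divide its gaps into two families, each accumulating at every point of the set.
\end{remark}

The nonexistence part follows from the next theorem. Its first statement shows that singularities on a single axis can never suffice.

\begin{theorem}\label{thm:lower}
Let $u\in H^1(B;\Sp)$ be weakly harmonic with constant trace, and smooth on $\overline B\setminus A$ for a closed set $A\subset\overline B$. Then $u$ is constant in each of the following cases.
\begin{enumerate}
\item $A$ is contained in a line.
\item $A$ is a finite set of conical singularities, of which at most one has positive degree or at most one has negative degree.
\end{enumerate}
\end{theorem}

We now outline the proof of Theorem~\ref{thm:exist}. From \cite{Z} we take the idea of forcing, by symmetry, the segments of concentration to cross, and of saving energy at the crossing. We use a full reflection group, and minimize a relaxed energy like that of \cite{HLP}. The reflections give $u_1$ and $u_2$ definite signs, so away from $\Sigma$ the minimizer takes its values locally in a hemisphere and is smooth.

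The main task is to exclude concentration on $\Sigma$, even in the blow-up at a single point. The picture behind the argument is the following. Near such a point, each cross-section of $u$ would look like a conformal bubble of some small width $\lambda(z)\ge0$. Widening the bubbles is an admissible perturbation, and the signs of $u_1,u_2$ turn minimality into a form of concavity for $\lambda$. A nontrivial nonnegative concave function cannot vanish inside an interval, nor vanish with zero slope at its ends. Since the problem is not a scalar one, no comparison principle is available. We replace it by an inequality for weighted integrals of $u$ (Lemma~\ref{lem:concave}), which needs no description of the bubbles.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:comp} introduces the relaxed energy and the competitor, Section~\ref{sec:tangent} classifies the tangent maps of the minimizer, and Section~\ref{sec:conc} excludes concentration. The proofs are completed in Section~\ref{sec:main}. Constants may depend on $k$ and on fixed cutoff functions.

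\section{Lower bound}\label{sec:lower}

We shall often use that a harmonic map $\Sp\to\Sp$ of degree $d$ is holomorphic or antiholomorphic and has energy $8\pi|d|$, see \cite{L}. In particular it is constant if $d=0$ and surjective otherwise.

The stress tensor of $u$ is $T_{ij}=|\nabla u|^2\delta_{ij}-2\p_iu\cdot\p_ju$. For a smooth compactly supported vector field $Y$, a change of variables gives
\begin{equation}\label{eq:inner}
E\bigl(u\circ(\mathrm{id}+tY)^{-1}\bigr)=E(u)+t\int T:\nabla Y+O(t^2).
\end{equation}
Where $u$ is smooth and harmonic, $T$ is divergence free.

\begin{lemma}\label{lem:force}
Let $u$ be a harmonic map of finite energy, smooth in a punctured neighbourhood of $a$. Then the limits
\[
\Theta(a)=\lim_{r\downarrow0}\frac1r\int_{B_r(a)}|\nabla u|^2,\qquad
F(a)=\lim_{r\downarrow0}\frac1r\int_{B_r(a)}|\nabla u|^2\frac{X-a}{|X-a|}
\]
exist, and for every Lipschitz field $Y$ supported near $a$,
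\begin{equation}\label{eq:force}
\int T:\nabla Y=-F(a)\cdot Y(a).
\end{equation}
If $a$ is conical of degree $d$, then $|F(a)|\le\Theta(a)=8\pi|d|$.
\end{lemma}

\begin{proof}
Let $a=0$ and $\nu=X/|X|$. The flux $F=\int_{\p B_r}T\nu$ does not depend on $r$. Integrating by parts outside $B_r$, along radii with $r\int_{\p B_r}|\nabla u|^2\to0$, gives \eqref{eq:force} with this $F$. Radial fields vanish at $0$, so the usual monotonicity identity holds:
\[
\frac{d}{dr}\frac{E(u,B_r)}r=\frac2r\int_{\p B_r}|\p_\nu u|^2 .
\]
Hence $\Theta(0)$ exists and $r^{-1}\int_{B_r}|\p_\nu u|^2\to0$. Since $F=r^{-1}\int_{B_r}T\nu$, the Cauchy--Schwarz inequality gives the stated formula for $F$.

If $0$ is conical, a sequence of rescalings $u(r\,\cdot)$ converges smoothly away from $0$ and strongly in $H^1(B_1)$. The limit is the homogeneous extension of a harmonic map $\Sp\to\Sp$ of degree $d$. Thus $\Theta(0)=8\pi|d|$.
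\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
On $\p B\setminus A$ the tangential derivatives of $u$ vanish, so $T\nu=-|\p_\nu u|^2\nu$. Therefore
\begin{equation}\label{eq:poho}
\int_BT:\nabla Y\le0
\end{equation}
for every Lipschitz field $Y$ which vanishes near $A$ and satisfies $Y\cdot\nu\ge0$ on $\p B$.

(i) Let $J\subset\overline B$ be a segment containing $A$, with direction $e$. Let $\Pi$ be the nearest point projection onto $J$, and put $Y=X-\Pi(X)$. Then $Y\cdot\nu\ge0$ on $\p B$. As $|Y|=\dist(X,J)$, we can cut $Y$ off in smaller and smaller neighbourhoods of $J$ while keeping its gradient bounded. So \eqref{eq:poho} holds for $Y$. Now $T:\nabla Y$ equals $2|\p_eu|^2$ where $\Pi(X)$ is interior to $J$, and $|\nabla u|^2$ almost everywhere else. Hence $\p_eu=0$, and $u\equiv e_3$.

(ii) Let $a_i$ be the singular points and $d_i$ their degrees, so that $\sum d_i=0$. After a reflection of the target we may assume $d_i\le0$ for all $i\ne1$. Use $Y=X-a_1$, for which $T:\nabla Y=|\nabla u|^2$. A partition of unity, \eqref{eq:poho} and Lemma~\ref{lem:force} give
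\[
E(u,B)\le-\sum_iF(a_i)\cdot(a_i-a_1)\le8\pi\sum_i|d_i||a_i-a_1| .
\]
For almost every $r>0$, the degree of $u$ on $\p B_r(a_1)$ is the sum of the $|d_i|$ with $|a_i-a_1|>r$. The tangential energy on this sphere is at least $8\pi$ times the degree. Integrating in $r$, we see that the tangential derivatives alone contribute at least $8\pi\sum|d_i||a_i-a_1|$ to $E(u,B)$. So $u$ is constant along rays from $a_1$, and again $u\equiv e_3$.
\end{proof}

\section{Relaxed energy and competitor}\label{sec:comp}

Consider the wedge
\[
W=\{|x|<z\tan(\pi/2k)\}.
\]
Repeated reflection in its two faces tiles $\R^3$ by $2k$ wedges, each containing one ray of $\Sigma$. We call a map $v$ \emph{symmetric} if it is even under the reflections in the faces of $W$ and
\begin{equation}\label{eq:sym}
v(-x,y,z)=(-v_1,v_2,v_3)(x,y,z),\qquad v(x,-y,z)=(v_1,-v_2,v_3)(x,y,z).
\end{equation}
The number of wedges is even, so every $H^1$ map on $W$ which satisfies \eqref{eq:sym} has a unique symmetric extension. Modifications inside $W$ are always understood to be extended in this way.

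We use cylindrical coordinates $\zeta=x+iy=\rho e^{i\theta}$ and write $v_\perp=(v_1,v_2)$. For maps into $\Sp$, every directional derivative satisfies $|\p v_3|\le|v_\perp||\p v|$. Let $s=-1$ on $S$ and $s=1$ on $\Sigma\setminus S$.

\begin{lemma}\label{lem:trace}
Let $v\in H^1_{\mathrm{loc}}(\R^3;\Sp)$ be symmetric. For $\Hm$-almost every $q\in\Sigma$ there is $v^*(q)\in\{-1,1\}$ with
\begin{equation}\label{eq:leb}
\lim_{r\downarrow0}\fint_{B_r(q)}|v-v^*(q)e_3|=0 .
\end{equation}
For bounded open $U$, the relaxed energy
\[
\F(v,U)=E(v,U)+4\pi\int_{\Sigma\cap U}|v^*-s|\,d\Hm
\]
is lower semicontinuous under weak $H^1$ convergence of symmetric maps.
\end{lemma}

\begin{proof}
It suffices to consider the $z$-axis. By \eqref{eq:sym}, $v_\perp$ has mean zero on circles around it, so $\int|v_\perp|^2d\theta\le\int|\p_\theta v|^2d\theta$. Let $\bar v(\rho,z)$ be the mean of $v_3$ on such a circle. For almost every $z$,
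\begin{equation}\label{eq:slice}
4\pi\int_0^a|\p_\rho\bar v|\,d\rho\le\int_{\{\rho<a\}}2\frac{|v_\perp|}\rho|\p_\rho v|\,dx\,dy\le\int_{\{\rho<a\}}|\nabla v|^2dx\,dy .
\end{equation}
So $v^*(z)=\lim_{\rho\downarrow0}\bar v(\rho,z)$ exists. Along suitable radii $\rho\downarrow0$ we have $\int|\p_\theta v|^2d\theta\to0$, and this forces $v^*=\pm1$. By \eqref{eq:slice}, the limit \eqref{eq:leb} holds at every Lebesgue point $q$ of $v^*$ at which $r^{-1}E(v,B_r(q))\to0$. These are almost all points.

Let $J$ be a finite union of compact segments in $U\cap\Sigma\setminus\{0\}$, and let $Z_a$ be the union of the cylinders of small radius $a$ around them. By \eqref{eq:slice},
\[
\F(v,U)\ge E(v,U\setminus Z_a)+4\pi\int_J|\bar v(a,\cdot)-s|\,d\Hm .
\]
The right-hand side is weakly lower semicontinuous, by compactness of the trace. Its supremum over $J$ and $a$ is $\F(v,U)$.
\end{proof}

Thus $\F$ charges $8\pi$ per unit length where $v^*\ne s$. We regard $\F(v,\cdot)$ as a measure. By \eqref{eq:leb}, the function $v^*$ transforms by composition under diffeomorphisms which respect the symmetries. The lemma is local, and applies equally to maps satisfying only \eqref{eq:sym}, with the $z$-axis in place of $\Sigma$.

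Next we introduce the perturbation on which the paper rests. It is a form of the bubble insertion of \cite{BC}, \cite[Lemma~7.1]{HLP} and \cite[Lemma~A1]{R95}; a sign condition lets us apply it without any regularity on the axis. In the stereographic coordinate $w=(v_1+iv_2)/(1+v_3)$ we have $|\nabla v|^2=\Lambda(w)|\nabla w|^2$, where
\[
\Lambda(w)=\frac4{(1+|w|^2)^2}=(1+v_3)^2 .
\]
Put
\begin{equation}\label{eq:g}
Dw=(\p_zw,\ \p_xw-i\p_yw),\qquad g(v)=\Lambda(w)|Dw|^2=|\nabla v|^2+2\,v\cdot(\p_xv\times\p_yv).
\end{equation}
Note that $g(v)\ge|\p_zv|^2$, and that $D(1/\bar\zeta)=0$ off the axis. We write $\langle\cdot,\cdot\rangle$ for the real scalar product on $\mathbb C^2$.

\begin{lemma}\label{lem:open}
Let $U$ be a ball centred on the $z$-axis and let $v\in H^1(U;\Sp)$ satisfy \eqref{eq:sym}. Assume either that $v\equiv e_3$, or that off the axis $v$ is smooth and $xv_1+yv_2>0$. Let $\eta\in C_c^\infty(U)$ be nonnegative and independent of $\theta$. For $0\le t\le1$ define $v^t$ by
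\[
w^t=w+t\eta/\bar\zeta .
\]
Then the maps $v^t$ satisfy \eqref{eq:sym} and are bounded in $H^1(U)$. The weight $\Lambda(w^t)$ is nonincreasing in $t$, and
\begin{equation}\label{eq:second}
Dw^t=Dw+tD\eta/\bar\zeta,\qquad\int_U\Lambda(w^t)\,|tD\eta/\bar\zeta|^2\le Ct^{3/2}.
\end{equation}
On almost every horizontal slice of $U$,
\begin{equation}\label{eq:bog}
\int\bigl(|\nabla v^t|^2-|\nabla v|^2\bigr)dx\,dy+4\pi\bigl((v^t)^*-v^*\bigr)=\int\bigl(g(v^t)-g(v)\bigr)dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
We have $1/\bar\zeta=e^{i\theta}/\rho$ and $\operatorname{Re}(we^{-i\theta})\ge0$. So $|w^t|$ is nondecreasing in $t$, and $|w^t|\ge t\eta/\rho$. A smooth nonnegative function of compact support satisfies $|\nabla\eta|^2\le C\eta$. Hence
\[
\Lambda(w^t)\frac{t^2|\nabla\eta|^2}{\rho^2}\le\frac{Ct^2\eta}{\rho^2+t^2\eta^2}\le Ct^{3/2}\rho^{-3/2},
\]
which gives \eqref{eq:second}. For the $H^1$ bound it remains to estimate
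\[
\Lambda(w^t)\frac{t^2\eta^2}{\rho^4}\le\frac{4t^2\eta^2}{(\rho^2+t^2\eta^2)^2}\le C+\frac{C\lambda^2}{(\rho^2+\lambda^2)^2},\qquad\lambda=t\eta(0,0,z),
\]
where we used $|t\eta-\lambda|\le C\rho^2$. The right-hand side has bounded integral on each slice. A line is removable for $H^1$, so $v^t\in H^1(U)$.

Write $w^t=|w^t|e^{i\psi}$ with $|\psi-\theta|<\pi/2$, taking $\psi=\theta$ if $v\equiv e_3$. On a slice, away from the axis,
\[
v^t\cdot(\p_xv^t\times\p_yv^t)\,dx\wedge dy=d\bigl((1-v_3^t)\,d\psi\bigr).
\]
Choose circles shrinking to the axis on which $\int|\p_\theta v^t|^2d\theta\to0$. On these circles we eventually have $|v^t_3-(v^t)^*||\p_\theta\psi|\le|v^t_\perp|^2|\p_\theta\psi|\le|\p_\theta v^t|$. So $\oint(1-v^t_3)\,d\psi$ tends to $2\pi(1-(v^t)^*)$. Stokes' theorem and \eqref{eq:g} now give \eqref{eq:bog}, because the outer boundary term does not depend on $t$.
\end{proof}

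Where $s=-1$, the left-hand side of \eqref{eq:bog} is exactly the change of the relaxed energy of the slice. For $k=2$, the next inequality is due to Ziener \cite[Section~3]{Z}, who uses a different competitor.

\begin{proposition}\label{prop:comp}
There is a symmetric map $v$ with $v=e_3$ outside $B_{1/2}$ and
\[
E(v,B)+4\pi\int_{\Sigma\cap B}(v^*+1)\,d\Hm<16\pi k .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:open} to the constant $e_3$, with $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ near the origin. By \eqref{eq:second} and \eqref{eq:bog},
\[
E(v^t,\{z>0\})+4\pi\int_0^1\bigl((v^t)^*+1\bigr)dz\le8\pi+Ct^{3/2}.
\]
Near the origin $|\nabla v^t|^2=8t^2/(\rho^2+t^2)^2$. Since $k\ge2$, the cone $\{z>0\}\setminus W$ has nonempty interior. By scaling, its intersection with $B_t$ carries energy $ct$ for small $t$, with $c>0$. Let $v$ be the symmetric extension of $v^t|_W$. Then the quantity in the statement is at most $2k(8\pi+Ct^{3/2}-ct)$, which is less than $16\pi k$ for small $t$.
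\end{proof}

\section{The minimizer and its tangent maps}\label{sec:tangent}

We begin with a known consequence of the theory of energy minimizers; compare \cite{SU84,SS}.

\begin{lemma}\label{lem:hemi}
Let $p\in\overline B$ and $r\le1$. Let $u$ be weakly harmonic in $B$ with constant trace, and suppose that $u\cdot e>0$ almost everywhere in $B\cap B_r(p)$ for some unit vector $e$. Then $u$ is smooth on $\overline B\cap B_{r/2}(p)$, and $|\nabla u|\le C/r$ there.
\end{lemma}

\begin{proof}
Let $U=B\cap B_r(p)$. The function $u\cdot e$ is superharmonic in $U$, hence locally bounded below by positive constants. Testing \eqref{eq:hm} with $\phi^2e/(u\cdot e)$ gives $\int|\nabla u|^2\phi^2\le\int|\nabla\phi|^2$ for $\phi\in C^\infty_c(U)$, and then for $\phi\in H^1_0(U)$. So for every $\Sp$-valued $v$ with $v-u\in H_0^1(U)$,
\[
E(v,U)-E(u,U)=\int_U|\nabla(v-u)|^2-|\nabla u|^2|v-u|^2\ge0 .
\]
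Thus $u$ minimizes the energy in $U$.

We use two facts about minimizers into $\Sp$ in dimension three which are constant on a smooth piece of the boundary. First, they are smooth up to that piece except at isolated interior points, where their tangent maps are nonconstant harmonic spheres, and small scaled energy implies a gradient bound \cite{SU82,SU83}. Second, they satisfy universal local energy bounds and are locally compact in $H^1$, up to that piece, with minimizing limits \cite{HL,AL}.

Nonconstant harmonic spheres are surjective, so minimizers with values in a closed hemisphere are smooth. After rescaling $r$ to $1$, any sequence of maps as in the lemma subconverges in $H^1$ to such a minimizer. It therefore has small scaled energy at some fixed scale, which gives the uniform bound.
\end{proof}

\begin{proposition}\label{prop:min}
The functional $\F(\cdot,B)$ has a minimizer $u$ among symmetric maps with constant trace, with the following properties. It is weakly harmonic in $B$, smooth on $\overline B\setminus\Sigma$, and $\F(u,B)<8\pi\Hm(S)$. In $W\cap B$ we have $xu_1>0$ for $x\neq0$ and $yu_2>0$ for $y\neq0$. Moreover,
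\begin{equation}\label{eq:grad}
|\nabla u|\le C/\dist(\cdot,\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
A minimizer exists by Lemma~\ref{lem:trace}. Replacing $(u_1,u_2)$ in $W$ by $(|u_1|\operatorname{sgn}x,|u_2|\operatorname{sgn}y)$ does not change $\F$, so we may assume the sign conditions in their weak form. Since $0\in S$, a small rescaled copy of the map in Proposition~\ref{prop:comp} shows that $\F(u,B)<\F(e_3,B)=8\pi\Hm(S)$.

The variations $(u+t\phi)/|u+t\phi|$, with $\phi\in C_c^\infty(B\setminus\Sigma;\R^3)$ symmetric, do not change $u^*$. So \eqref{eq:hm} holds for symmetric test functions, and by averaging over the reflection group for all test functions supported in $B\setminus\Sigma$. As $\Sigma$ has zero capacity, \eqref{eq:hm} holds in $B$.

Suppose that $u_1\equiv0$ or $u_2\equiv0$. Then $u$ maps into a great circle and has a phase in $H^1$ \cite{BZ}. The phase is harmonic with constant trace, so $u\equiv e_3$, which we have excluded. By the strong maximum principle for superharmonic functions, $u_2$ therefore has a strict sign in each of the half-balls cut out by $\{y=0\}$. Likewise, $u_1$ has a strict sign in each sector of $B$ cut out by the $k$ planes which contain the $y$-axis and a line of $\Sigma$.

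If $\delta=\dist(p,\Sigma)>0$, then $B_{\delta/2}(p)$ misses either $\{y=0\}$ or all of these $k$ planes. Lemma~\ref{lem:hemi} now gives smoothness and \eqref{eq:grad}.
\end{proof}

From now on $u$ denotes this minimizer. We call a ball $B_r(p)$ \emph{admissible} if $p\in\Sigma\cap\overline B$, $r\le1$, $K\cap B_r(p)\subset\{p\}$, and either $p=0$ or the ball lies in one wedge. Put $\Theta(p,r)=\F(u,B_r(p))/r$.

\begin{lemma}\label{lem:mono}
Let $B_r(p)$ be admissible.
\begin{enumerate}
\item For $0<r_1<r_2\le r$, with $\p_\nu$ the radial derivative about $p$,
\[
\Theta(p,r_2)-\Theta(p,r_1)\ge2\int_{B_{r_2}(p)\setminus B_{r_1}(p)}\frac{|\p_\nu u|^2}{|X-p|}.
\]
\item There are $\eps_0,c>0$ such that if $p\notin K$ and $\Theta(p,r)\le\eps_0$, then $u$ is smooth on $\overline B\cap B_{cr}(p)$ and $|\nabla u|\le C/r$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y=\chi(|X-p|)(X-p)$, where $\chi\ge0$ is smooth, constant near $0$ and supported in $[0,r)$. For small $t>0$, the diffeomorphism $\mathrm{id}-tY$ preserves $s$ and maps the convex set $B$ into itself. So $u\circ(\mathrm{id}-tY)^{-1}$ is a competitor. By \eqref{eq:inner} and the corresponding formula for length,
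\[
\int\bigl(\chi+|X-p|\chi'\bigr)\,d\F(u,\cdot)\le2\int|X-p|\chi'\,|\p_\nu u|^2 .
\]
Letting $\chi$ approximate characteristic functions and integrating in the radius gives (i).

(ii) Let $X\in\overline B\cap B_{2cr}(p)\setminus\Sigma$, let $q$ be a nearest point of $\Sigma$, and put $d=|X-q|$ and $\delta=|q-p|$. There is $c_0>0$, depending only on $k$, such that $B_{c_0\delta}(q)$ is admissible if $\delta>0$. If $2d<c_0\delta$, then (i) gives
\[
\Theta(q,2d)\le\Theta(q,c_0\delta)\le C\Theta(p,2\delta)\le C\eps_0 .
\]
Otherwise $B_{2d}(q)\subset B_{Cd}(p)$, and the same bound follows if $c$ is small.

By symmetry $u_\perp$ has mean zero on $B_{2d}(q)$. So the mean of $|u_\perp|^2$ over this ball is at most $C\eps_0$. Together with \eqref{eq:grad}, this gives $|u_\perp(X)|\le1/2$ if $\eps_0$ is small. Hence $u_3$ has one sign on the connected set $B\cap B_{2cr}(p)\setminus\Sigma$, and Lemma~\ref{lem:hemi} applies.
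\end{proof}

Let $p$ be the centre of an admissible ball. By symmetry we take $p$ on the nonnegative $z$-axis. Put $\Theta(p)=\lim_{r\downarrow0}\Theta(p,r)$. By Lemma~\ref{lem:mono}, every sequence $r_j\downarrow0$ has a subsequence along which $u_j=u(p+r_j\,\cdot)$ converges weakly in $H^1_{\mathrm{loc}}$ to a map $\omega$ which is homogeneous of degree zero. We call $\omega$ a tangent map.

Let $\Sigma_p$, $s_p$ and $\F_p$ be the blow-ups of $\Sigma$, $s$ and $\F$. Thus $\Sigma_0=\Sigma$, the set $\Sigma_p$ is the $z$-axis for $p\ne0$, and $s_p$ is constant on each ray. By \eqref{eq:grad}, the convergence $u_j\to\omega$ is locally uniform off $\Sigma_p$. If $p\in B$ it is smooth there, and $\omega|_{\Sp}$ is a smooth harmonic map, because point singularities of finite energy are removable in dimension two \cite{SaU}.

\begin{proposition}\label{prop:tangent}
For every tangent map $\omega$, the measures $\F_p(u_j,\cdot)$ converge weakly to $\F_p(\omega,\cdot)$, and $\Theta(p)=\F_p(\omega,B_1)$. Moreover:
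\begin{enumerate}
\item If $p=0$ or $p\in\p B$, then $\omega\equiv s(p)e_3$.
\item At any other point $p\notin K$, we have $\omega\equiv\pm e_3$.
\item At an isolated point $p$ of $K$, either $\omega\equiv\pm e_3$, or $\omega|_{\Sp}$ has degree $\pm1$ and $\omega^*=s_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:sym}, a constant tangent map equals $\pm e_3$. If $p\in\p B$, then $\omega=e_3$ on a closed hemisphere and $\omega$ is harmonic on the complementary one. A harmonic map of a disc with constant boundary values is constant \cite{L}, so $\omega\equiv e_3$ in this case.

\emph{Step 1: comparison.} Let $v$ have the symmetries which fix $p$, and let $v=\omega$ outside $B_{1/2}$. If $p\in\p B$, we only allow $v\equiv e_3$. We claim that
\begin{equation}\label{eq:glue}
\Theta(p)\le\F_p(v,B_1).
\end{equation}
The proof is a simple case of the interpolation of Luckhaus \cite{Lu}. By Fatou's lemma, after multiplying the $r_j$ by a constant and passing to a subsequence, we may assume that the energies of $u_j|_{\Sp}$ are bounded. Fix a small $h>0$, and remove from $\Sp$ the caps of radius $h$ around the points of $\Sigma_p\cap\Sp$.

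Let $v_j=v$ in $B_{1-h}$. In the part of the shell $B_1\setminus B_{1-h}$ which does not lie under a cap, interpolate linearly along radii between $\omega$ and $u_j|_{\Sp}$, and project to $\Sp$. By uniform convergence this is possible for large $j$, and it costs energy at most $Ch+o(1)$.

The part of the shell under a cap is a cell which is bi-Lipschitz to a ball of radius $h$. The values already defined on its boundary have energy at most $C$; on the lateral part this follows from \eqref{eq:grad}. Extend them homogeneously from the centre of the cell. This costs $Ch$, and the line integral in $\F_p$ contributes at most $Ch$ in the shell.

The map $v_j$ has the required symmetries and equals $u_j$ on $\Sp$. If $p\in\p B$, it equals $e_3$ outside the rescaled domain, by convexity. Minimality gives $\F_p(u_j,B_1)\le\F_p(v,B_1)+Ch+o(1)$, and \eqref{eq:glue} follows.

Taking $v=\omega$ and using Lemma~\ref{lem:trace}, we find $\Theta(p)=\F_p(\omega,B_1)$. So the measures of all balls $B_R$ converge, and lower semicontinuity on open sets gives weak convergence of the measures. Moreover, \eqref{eq:glue} now says that $\omega$ minimizes $\F_p$ if $p\in B$.

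\emph{Step 2: classification.} If $p=0$, then $\omega$ is even under a reflection. So it has degree zero and is constant. By Proposition~\ref{prop:comp} the constant $e_3$ is not minimizing. This completes the proof of (i).

Let $p\in B\setminus\{0\}$ and let $\omega$ be nonconstant. We have $\xi_1\omega_1+\xi_2\omega_2\ge0$ for $\xi\in\Sp$, and $\omega$ sends the poles to poles. So $\omega$ is nowhere antipodal to that one of the four maps $(\xi_1,\xi_2,\pm\xi_3)$, $(\xi_1,\xi_2,\pm|\xi_3|)$ which has the same values at the poles. Its degree is not zero. Hence the degree is $\pm1$, and $\omega^*$ takes opposite values on the two half-axes.

Suppose that $\omega^*\neq s_p$ on the half-axis with direction $e$. Move the singular point a distance $t$ into this half-axis, using $Y=\chi(|X|)e$ in \eqref{eq:inner}, with $\chi=1$ near $0$. The line integral in $\F_p$ decreases by $8\pi t$. The Dirichlet energy changes by
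\[
-t\int_{\Sp}|\nabla\omega|^2\,\xi\cdot e\,d\xi+O(t^2),
\]
and the integral has modulus strictly less than $8\pi$. This contradicts minimality. So $\omega^*=s_p$, which is possible only if $p\in K$.
\end{proof}

\section{Excluding concentration}\label{sec:conc}

It remains to rule out constant tangent maps which disagree with $s_p$ on one or both half-axes. We work in a small ball in $W\cap B$ around a point $p$ of the axis, and we translate $p$ to the origin. All arguments are local. They are unaffected by the substitutions $(u_3,s)\mapsto(-u_3,-s)$ and $z\mapsto-z$. Define $P$ and $Q$ by
\[
(u_1+iu_2)e^{-i\theta}=P+iQ,\qquad\text{and put}\qquad M(r)=\frac1{r^2}\int_{B_r}\frac P\rho .
\]
Then $\rho P=|x||u_1|+|y||u_2|$ is positive off the axis, and $M$ is bounded. Integrating \eqref{eq:grad} along circles gives $|u_1|\le C|\cos\theta|$ and $|u_2|\le C|\sin\theta|$. Hence
\begin{equation}\label{eq:P}
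|u_\perp|^2\le CP .
\end{equation}

Testing \eqref{eq:hm} with $\chi\cdot(x,y,0)$, where $\chi\in C_c^\infty$ is independent of $\theta$, gives
\begin{equation}\label{eq:super}
\int\chi\,\rho P|\nabla u|^2=-\int\rho P\Bigl(\chi_{zz}+\chi_{\rho\rho}+\frac3\rho\chi_\rho\Bigr).
\end{equation}
The operator on the right is the Laplacian of $\R^4\times\R$, and $\rho P\,dX=(P/\rho)\,\rho^3d\rho\,d\theta\,dz$. So the mean of $P/\rho$ in $\theta$ is a superharmonic function in five dimensions. By the mean value inequality, for each $q$ on the axis,
\begin{equation}\label{eq:mean}
r\longmapsto r^{-5}\int_{B_r(q)}\rho P\quad\text{is positive and nonincreasing.}
\end{equation}
In particular $M(r)\ge cr$ for small $r$. This lower bound will be used in the following form.

\begin{lemma}\label{lem:iter}
There are no $\gamma\in[0,1]$ and $\sigma\in(0,1)$ such that, as $r\downarrow0$,
\[
M(r)=O(r^\gamma)\qquad\text{and}\qquad M(r)\le\tfrac14\sigma^{-\gamma}M(\sigma r)+o(1)M(8r).
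\]
\end{lemma}

\begin{proof}
Suppose there are. Choose $r_0$ such that the factor $o(1)$ is at most $8^{-3}/4$ for $r\le r_0$. For $\delta>0$ let $\phi(r)=r^\gamma(r^2+\delta^2)$, and let $A_\delta<\infty$ be the supremum of $M/\phi$ on $(0,8r_0]$. Since $\phi(\sigma r)\le\sigma^\gamma\phi(r)$ and $\phi(8r)\le8^3\phi(r)$, we get $M/\phi\le A_\delta/2$ on $(0,r_0]$. So $A_\delta$ is the supremum over $[r_0,8r_0]$, which is bounded independently of $\delta$. Letting $\delta\downarrow0$ gives $M(r)\le Cr^2$, a contradiction.
\end{proof}

There are two situations to consider. In both we assume that \emph{every tangent map at $0$ equals $e_3$}.
\begin{enumerate}
\item[(A)] $s=-1$ on both half-axes.
\item[(B)] $s=-1$ for $z>0$ and $s=1$ for $z<0$. Away from $0$, the map $u$ is smooth and equals $se_3$ on the axis.
\end{enumerate}
The next lemma is the concavity property announced in the introduction. Let
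\[
L\eta=\eta_{zz}+\eta_{\rho\rho}-\frac1\rho\eta_\rho .
\]
A direct computation shows that
\begin{equation}\label{eq:L}
L\bigl[f(|X|)\bigr]=f''(|X|),\qquad L\Bigl[f(|X|)\frac z{|X|}\Bigr]=f''(|X|)\frac z{|X|}.
\end{equation}

\begin{lemma}\label{lem:concave}
Assume {\rm(A)} or {\rm(B)}. Let $\eta\in C_c^\infty(B_2)$ be nonnegative and independent of $\theta$. In case {\rm(B)}, assume that $\eta$ vanishes on the negative half-axis. Then, as $r\downarrow0$,
\[
\int\frac{P(rX)}\rho\,L\eta\,dX\le o(1)M(4r).
\]
\end{lemma}

\begin{proof}
We write $u$ for $u(r\,\cdot)$, and put $m=\int_{B_4}P/\rho=16M(4r)$. As $r\downarrow0$, we have $u\to e_3$ in $C^1$ on compact sets disjoint from the axis.

\emph{Step 1: first variation.} We claim that
\begin{equation}\label{eq:key}
\int\frac{(1+u_3)P}\rho\,L\eta\le C\int_{B_2}\Bigl(\frac P\rho|u_\perp|^2+|u_\perp|^2|\nabla u|\Bigr).
\end{equation}
Let $u^t$ be as in Lemma~\ref{lem:open}, and put $G(t)=\int_{B_2}g(u^t)$. In case (B) we have $\eta=O(\rho^2)$ near the negative half-axis, so $(u^t)^*=u^*$ there. In both cases, \eqref{eq:bog} and minimality therefore give $G(t)\ge G(0)$.

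By \eqref{eq:second}, $G$ is continuous at $0$. For $t>0$ we have $\p_t\Lambda(w^t)=-2\Lambda(w^t)\eta P^t/\rho$ and $0\le\eta P^t/\rho\le2/t$. So we may differentiate under the integral sign:
\[
\tfrac12G'(t)=\int\Lambda(w^t)\langle Dw^t,D\eta/\bar\zeta\rangle-\int\frac{\eta P^t}\rho\,g(u^t).
\]
There is a sequence $t\downarrow0$ along which $G'(t)\ge0$. Fix such a $t$ and drop it from the notation. Put $H=(1+u_3)P$ and $\tilde H=(1+u_3)Q$. Writing $we^{-i\theta}=a+ib$, we have
\[
\langle Dw,D\eta/\bar\zeta\rangle=\frac1\rho\Bigl[a_z\eta_z+\Bigl(a_\rho+\frac{a+b_\theta}\rho\Bigr)\eta_\rho\Bigr].
\]
Moreover $\Lambda a=H$, $\Lambda\,da=dH-2P\,du_3$ and $\Lambda\,db=d\tilde H-2Q\,du_3$. Hence
\begin{align*}
\Lambda\langle Dw,D\eta/\bar\zeta\rangle
={}&\frac1\rho\Bigl[H_z\eta_z+\Bigl(H_\rho+\frac{H+\tilde H_\theta}\rho\Bigr)\eta_\rho\Bigr]\\
&-\frac{2P}\rho\,\p_zu_3\,\eta_z-\frac{2\eta_\rho}\rho\Bigl(P\,\p_\rho u_3+\frac Q\rho\,\p_\theta u_3\Bigr).
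\end{align*}
Integrating by parts with respect to $d\rho\,d\theta\,dz$, we find that the first line contributes $-\int(H/\rho)L\eta\,dX$. There is no term on the axis, because $|\eta_\rho|\le C\rho$. For the same reason, the last term is bounded by $C|u_\perp|^2|\nabla u|$. The middle term is at most
\[
\frac{2P}\rho|u_\perp||\p_zu||\eta_z|\le\frac{\eta P}\rho\,g(u)+C\frac P\rho|u_\perp|^2,
\]
since $\eta_z^2\le C\eta$. Thus $G'(t)\ge0$ implies \eqref{eq:key} for $u^t$. The maps $u^t$ are bounded in $H^1$ and converge smoothly to $u$ off the axis. So we may let $t\downarrow0$.

\emph{Step 2.} Let $Z=\{\rho<2,\ |z|<2\}$. We claim that
\begin{equation}\label{eq:riesz}
\int_Z\rho P|\nabla u|^2=o(m).
\end{equation}
Fix a small $\delta>0$. The region $\rho\ge\delta^2$ contributes $o(m)$, because $\nabla u\to0$ uniformly there. For the rest, use \eqref{eq:super} with $\chi=\chi_1(z)\chi_2(\rho)$. Here $\chi_1$ is a cutoff equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. The logarithmic cutoff $\chi_2$ equals $1$ for $\rho\le\delta^2$, vanishes for $\rho\ge\delta$, and satisfies $\rho|\chi_2'|+\rho^2|\chi_2''|\le C/|\log\delta|$. This bounds the contribution of $\rho\le\delta^2$ by $Cm/|\log\delta|$, and \eqref{eq:riesz} follows.

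\emph{Step 3.} We claim that
\begin{equation}\label{eq:core}
\int_Z\frac P\rho|u-e_3|=o(m).
\end{equation}
Fix $\delta\in(0,1)$. Let $\lambda(z)$ be the largest $\rho\le2$ such that $\max_\theta|u-e_3|\ge\delta$ on the circle of radius $\rho$ at height $z$. Put $\lambda(z)=0$ if there is none. For small $r$ we have $\lambda\le1$.

If $\lambda=\lambda(z)>0$, then the maximum equals $\delta$ at $\rho=\lambda$. By \eqref{eq:grad}, it follows that $\max_\theta|u_\perp|\ge\delta/4$ for $\lambda\le\rho\le(1+c\delta)\lambda$. Both $u_1$ and $u_2$ vanish somewhere on each of these circles. So by \eqref{eq:P},
\[
\int P|\p_\theta u|^2d\theta\ge c\int\bigl(|\p_\theta(u_1^2)|^2+|\p_\theta(u_2^2)|^2\bigr)d\theta\ge c\delta^4 .
\]
Integrating in $\rho$ and $z$ gives $c\delta^5\int_{-2}^2\lambda\,dz\le\int_Z\rho P|\nabla u|^2=o(m)$. The left-hand side of \eqref{eq:core} is at most $\delta m+4\pi\int_{-2}^2\lambda\,dz$. This proves the claim.

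By \eqref{eq:core}, we may replace $1+u_3$ by $2$ in \eqref{eq:key} with an error $o(m)$, and the first term on the right is $o(m)$. By \eqref{eq:P} and \eqref{eq:riesz}, the second term is at most
\[
C\int_ZP|\nabla u|\le Cm^{1/2}\Bigl(\int_Z\rho P|\nabla u|^2\Bigr)^{1/2}=o(m).\qedhere
\]
\end{proof}

We fix a smooth convex function $f_0\ge0$ on $[0,\infty)$ with $f_0''\ge1$ on $[0,1]$ and $f_0=0$ on $[3/2,\infty)$. We also fix a smooth function $\kappa\ge0$ which vanishes near $0$ and equals $1$ on $[1,\infty)$.

\begin{proposition}\label{prop:reg}
The map $u$ is smooth on $\overline B\setminus K$, and $u=se_3$ on $\Sigma\setminus K$.
\end{proposition}

\begin{proof}
Let $p\in\Sigma\cap\overline B\setminus K$. By Proposition~\ref{prop:tangent}, there are two possibilities. The first is that $\Theta(p)=0$ and all tangent maps equal $s(p)e_3$. Then Lemma~\ref{lem:mono}(ii) gives the assertion near $p$.

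The second is that $p\in B\setminus\{0\}$, $\Theta(p)=16\pi$, and all tangent maps equal $-s(p)e_3$. We may then assume (A). For $\sigma\in(0,1)$ put
\[
f(r)=-\int_r^\infty\kappa(t/\sigma)f_0'(t)\,dt .
\]
This function is nonnegative, constant near $0$ and equal to $f_0$ on $[\sigma,\infty)$, and $|f''|\le C/\sigma$. Lemma~\ref{lem:concave} with $\eta=f(|X|)$, together with \eqref{eq:L}, gives
\[
M(r)\le C\sigma M(\sigma r)+o(1)M(4r),
\]
with $C$ independent of $\sigma$. For $C\sigma\le1/4$ this contradicts Lemma~\ref{lem:iter} with $\gamma=0$.
\end{proof}

At an endpoint the corresponding inequality lacks the small factor $\sigma$. We make up for this by showing that a constant tangent map would force $M$ to decay like a power.

\begin{proposition}\label{prop:end}
At an isolated point $p$ of $K$, no tangent map is constant.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reg}, Lemma~\ref{lem:force} applies at $p$, and the line integral in $\F(u,\cdot)$ vanishes near $p$. By the convergence of measures in Proposition~\ref{prop:tangent}, every tangent map satisfies
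\begin{equation}\label{eq:Fomega}
F(p)=\int_{B_1}\frac X{|X|}\,d\F_p(\omega,\cdot).
\end{equation}
This vector has length less than $8\pi$ if $\omega$ is nonconstant, and it takes the opposite values $\pm8\pi e_3$ for the two constants. So if one tangent map is constant, all of them equal the same constant. We may then assume (B), with $F(0)=8\pi e_3$.

\emph{Step 1: the negative half-axis.} The measure $\F_p(e_3,\cdot)$ vanishes near the negative half-axis. By Lemma~\ref{lem:mono}(ii) and \eqref{eq:grad}, we have $|\nabla u|\le C/d$ on $B_{d/2}(-de_3)$ for all small $d$. On this ball, $u_\perp$ solves the linear equation $-\Delta u_\perp=|\nabla u|^2u_\perp$ with potential bounded by $C/d^2$. Interior estimates control $u_\perp$ in $C^1$ by its $L^{1/3}$ quasinorm. Since $|x|^{-1/2}$ and $|y|^{-1/2}$ are locally integrable, H\"older's inequality gives
\begin{equation}\label{eq:lin}
\sup_{B_{d/4}(-de_3)}\bigl(|u_\perp|+d|\nabla u_\perp|\bigr)\le Cd^{-4}\int_{B_{d/2}(-de_3)}\rho P .
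\end{equation}

\emph{Step 2: decay of $M$.} Let $\beta=\beta(h)=h^{-4}\int_{B_h}\rho P$, which tends to zero with $h$. Move the singular point to $he_3$, using in \eqref{eq:inner} a fixed field $Y=\chi(|X|)e_3$ with $\chi=1$ near $0$. By \eqref{eq:force}, the Dirichlet energy in $W$ changes by $-8\pi h+O(h^2)$, while the line integral increases by $8\pi h$. So the new map minimizes $\F$ up to an error $Ch^2$.

Restrict the new map to $B_{h/8}(he_3/2)$, where $s=-1$, and rescale this ball to $B_1$. Call the result $v$, with stereographic coordinate $w$. It is a rescaled copy of $u$ on $B_{h/8}(-he_3/2)$. By \eqref{eq:lin}, $|w|+|\nabla w|\le C\beta$. The harmonic map equation then gives $|\Delta w|\le C|w||\nabla w|^2\le C\beta^3$. By \eqref{eq:mean}, applied between the radii $0+$ and $2h$,
\[
\p_x\operatorname{Re}w+\p_y\operatorname{Im}w\ge c\beta\qquad\text{on the axis.}
\]

Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\eta(0)=1$. Integrating by parts in the formula for $\langle Dw,D\eta/\bar\zeta\rangle$ from the proof of Lemma~\ref{lem:concave}, we get for small $h$
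\begin{align*}
\int\langle Dw,D\eta/\bar\zeta\rangle
&=-2\pi\int_{\{\rho=0\}}\eta\,(\p_x\operatorname{Re}w+\p_y\operatorname{Im}w)\,dz-\int\frac\eta\rho\operatorname{Re}(e^{-i\theta}\Delta w)\\
&\le-c\beta .
\end{align*}
Now apply Lemma~\ref{lem:open} to $v$. We have $\Lambda(w^t)\le\Lambda(w)$ and $|\Lambda(w^t)-4|\le C\beta^2+C\min\{1,t^2/\rho^2\}$. By \eqref{eq:second}, \eqref{eq:bog} and almost minimality,
\begin{align*}
-Ch\le\int\bigl(g(v^t)-g(v)\bigr)
&\le8t\int\langle Dw,D\eta/\bar\zeta\rangle+Ct\beta(\beta^2+t)+Ct^{3/2}\\
&\le-c\beta t+Ct^{3/2}.
\end{align*}
Choosing for $t$ a small multiple of $\beta^2$, we obtain $\beta^3\le Ch$. Splitting the integral which defines $M(h)$ at $\rho=\delta h$ gives $M(h)\le C\delta+\beta/\delta^2$. With $\delta=\beta^{1/3}$ we conclude that
\begin{equation}\label{eq:decay}
M(h)\le Ch^{1/9}.
\end{equation}

\emph{Step 3: conclusion.} Put
\[
\widetilde M(r)=\frac1{r^2}\int_{B_r}\Bigl(1+\frac z{|X|}\Bigr)\frac P\rho\le2M(r).
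\]
We claim that $M(r)\le C\widetilde M(2r)$. Only a narrow cone around the negative half-axis needs attention. Its part in $B_r$ is covered by the balls $B_{d/4}(-de_3)$ with $d=(9/10)^jr$, $j\ge0$. On each of them $P/\rho\le\sup|\nabla u_\perp|$. The claim follows by summing \eqref{eq:lin}, because $\rho^2\le2|X|^2(1+z/|X|)$.

Let $f(r)=\kappa(2r/\sigma)f_0(r)$, so that $|f''|\le C/\sigma^2$. Apply Lemma~\ref{lem:concave} at the scale $2r$ with $\eta=f(|X|)(1+z/|X|)$. By \eqref{eq:L}, this gives $\widetilde M(2r)\le C\widetilde M(\sigma r)+o(1)M(8r)$. Hence
\[
M(r)\le CM(\sigma r)+o(1)M(8r),
\]
with $C$ independent of $\sigma$. For small $\sigma$, this and \eqref{eq:decay} contradict Lemma~\ref{lem:iter} with $\gamma=1/9$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $u$ be the map of Proposition~\ref{prop:min}, which gives (iii). Proposition~\ref{prop:reg} gives smoothness off $K$ and the values on $\Sigma$. By the assumption on $I$, each point of $K$ is a limit of points of $S$ and also of points of $\Sigma\setminus\overline S$. So $u$ is discontinuous there, and (i) follows.

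Let $a$ be an isolated point of $K$, say on the $z$-axis. By Propositions~\ref{prop:tangent} and \ref{prop:end}, each tangent map $\omega$ at $a$ is a conformal or anticonformal diffeomorphism of $\Sp$, whose values at the poles are determined by $s$. In view of the signs of $\omega_1$ and $\omega_2$, it has the form $\omega_0\circ\delta_\lambda$. Here $\omega_0(\xi)=(\xi_1,\xi_2,\pm\xi_3)$ is fixed, and $\delta_\lambda$, $\lambda>0$, are the conformal dilations which fix the poles. By \eqref{eq:Fomega},
\[
F(a)\cdot e_3=2\int_{\Sp}\delta_\lambda^{-1}(\xi)\cdot e_3\,d\xi .
\]
The right-hand side is strictly monotone in $\lambda$. So the tangent map is unique.

Since $\omega^*=s_a$, we have $\F_a(\omega,B_\delta(\pm e_3))\le C\delta^3$. Fix $\delta$ small. By the convergence of measures, Lemma~\ref{lem:mono}(ii) applies to $B_{\delta r}(a\pm re_3)$ for all small $r$. Together with \eqref{eq:grad}, this gives $|\nabla u|\le C/|X-a|$. Interior estimates then yield smooth convergence to $\omega$, which proves (ii).
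\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $N=2k\ge4$, apply Theorem~\ref{thm:exist} with $I=[0,1/2)$.

Conversely, let $u$ have exactly $N\ge1$ singular points, all of them conical. Their degrees add up to zero, so $N$ is even if all degrees are $\pm1$. Whatever the degrees are, Theorem~\ref{thm:lower}(ii) shows that at least two are positive and at least two are negative. Hence $N\ge4$.
\end{proof}

\begin{remark}
Two questions are not settled here. If arbitrary isolated singularities are allowed, Theorems~\ref{thm:exist} and \ref{thm:lower}(i) show that the least possible number is three or four. We do not know whether three can occur when some of them fail to be conical. Also, our map minimizes in a class with more symmetries than that of \cite{Z}. We do not know whether, for $k=2$ and $\ell=1/2$, it corresponds to one of the weak limits obtained there.
\end{remark}

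{\small
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{AL} F.~J. Almgren and E.~H. Lieb. Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds. \emph{Ann. of Math.} 128 (1988), 483--530.

\bibitem{BBC} F.~Bethuel, H.~Brezis and J.-M. Coron. Relaxed energies for harmonic maps. In \emph{Variational Methods (Paris, 1988)}, Birkh\"auser, 1990, 37--52.

\bibitem{BZ} F.~Bethuel and X.~Zheng. Density of smooth functions between two manifolds in Sobolev spaces. \emph{J. Funct. Anal.} 80 (1988), 60--75.

\bibitem{BC} H.~Brezis and J.-M. Coron. Large solutions for harmonic maps in two dimensions. \emph{Comm. Math. Phys.} 92 (1983), 203--215.

\bibitem{BCL} H.~Brezis, J.-M. Coron and E.~H. Lieb. Harmonic maps with defects. \emph{Comm. Math. Phys.} 107 (1986), 649--705.

\bibitem{CZ} K.~S. Chou and X.-P. Zhu. Some constancy results for nematic liquid crystals and harmonic maps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995), 99--115.

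\bibitem{GMS} M.~Giaquinta, G.~Modica and J.~Sou\v{c}ek. Cartesian currents and variational problems for mappings into spheres. \emph{Ann. Scuola Norm. Sup. Pisa} 16 (1989), 393--485.

\bibitem{HL} R.~Hardt and F.-H. Lin. Stability of singularities of minimizing harmonic maps. \emph{J. Differential Geom.} 29 (1989), 113--123.

\bibitem{HLP} R.~Hardt, F.-H. Lin and C.-C. Poon. Axially symmetric harmonic maps minimizing a relaxed energy. \emph{Comm. Pure Appl. Math.} 45 (1992), 417--459.

\bibitem{KW} H.~Karcher and J.~C. Wood. Non-existence results and growth properties for harmonic maps and forms. \emph{J. Reine Angew. Math.} 353 (1984), 165--180.

\bibitem{L} L.~Lemaire. Applications harmoniques de surfaces riemanniennes. \emph{J. Differential Geom.} 13 (1978), 51--78.

\bibitem{Lu} S.~Luckhaus. Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold. \emph{Indiana Univ. Math. J.} 37 (1988), 349--367.

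\bibitem{M} L.~Martinazzi. A note on $n$-axially symmetric harmonic maps from $B^3$ to $S^2$ minimizing the relaxed energy. \emph{J. Funct. Anal.} 261 (2011), 3099--3117.

\bibitem{P} C.-C. Poon. Some new harmonic maps from $B^3$ to $S^2$. \emph{J. Differential Geom.} 34 (1991), 165--168.

\bibitem{R91} T.~Rivi\`ere. Applications harmoniques de $B^3$ dans $S^2$ ayant une ligne de singularit\'es. \emph{C. R. Acad. Sci. Paris S\'er. I} 313 (1991), 583--587.

\bibitem{R95} T.~Rivi\`ere. Everywhere discontinuous harmonic maps into spheres. \emph{Acta Math.} 175 (1995), 197--226.

\bibitem{SaU} J.~Sacks and K.~Uhlenbeck. The existence of minimal immersions of $2$-spheres. \emph{Ann. of Math.} 113 (1981), 1--24.

\bibitem{SS} E.~Sandier and I.~Shafrir. On the uniqueness of minimizing harmonic maps to a closed hemisphere. \emph{Calc. Var. Partial Differential Equations} 2 (1994), 113--122.

\bibitem{SU82} R.~Schoen and K.~Uhlenbeck. A regularity theory for harmonic maps. \emph{J. Differential Geom.} 17 (1982), 307--335.

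\bibitem{SU83} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem{SU84} R.~Schoen and K.~Uhlenbeck. Regularity of minimizing harmonic maps into the sphere. \emph{Invent. Math.} 78 (1984), 89--100.

\bibitem{TZZ} H.~Tao, J.~Zhou and W.~Zou. Continuous harmonic extensions and the relaxed Dirichlet energy in the three-ball. arXiv:2612.30079 (2026).

\bibitem{Zh} D.~Zhang. The existence of nonminimal regular harmonic maps from $B^3$ to $S^2$. \emph{Ann. Scuola Norm. Sup. Pisa} 16 (1989), 355--365.

\bibitem{Z} D.~Ziener. Nonconstant weakly harmonic maps with constant trace. arXiv:2609.14760 (2026).

\end{thebibliography}
}
\end{document}
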